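\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{minoo}{Min-Oo's Conjecture}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Increasing scalar curvature in a thin band]{Increasing the scalar curvature of the hemisphere in a thin band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Min-Oo conjectured that a metric on the hemisphere $S_+^n$ must be round if its scalar curvature is at least $n(n-1)$ and its boundary is a totally geodesic unit sphere. Brendle, Marques, and Neves disproved this for all $n \geq 3$ by combining a second order perturbation argument with a gluing theorem.

We give a short proof of their result which needs neither step. The counterexample is given by one formula, and it has constant curvature $1$ outside a thin band near the equator.
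\end{abstract}
\maketitle

\section{Introduction}

The positive mass theorem of Schoen and Yau \cite{Schoen-Yau} and Witten \cite{Witten} prevents one from raising the scalar curvature of $\mathbb{R}^n$ by a compactly supported change of the metric. It also has a version for the unit ball: a metric with nonnegative scalar curvature is flat if its boundary has the Euclidean induced metric and at least the Euclidean mean curvature (see \cite{Miao}, \cite{Shi-Tam}). Min-Oo \cite{Min-Oo} proposed a counterpart for the hemisphere $S_+^n$ with its round metric $\overline{g}$:

\begin{minoo}
Up to isometry, $\overline{g}$ is the only smooth metric $g$ on $S_+^n$ such that:
\begin{itemize}
\item $R_g \geq n(n-1)$, where $R_g$ is the scalar curvature.
\item $g$ and $\overline{g}$ induce the same metric on $\partial S_+^n$.
\item The second fundamental form of $\partial S_+^n$ vanishes.
\end{itemize}
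\end{minoo}

For $n=2$ this is true, by work of Toponogov \cite{Toponogov}. Hang and Wang proved it for metrics conformal to $\overline{g}$ \cite{Hang-Wang1} and for metrics with $\Ric_g \geq (n-1)g$ \cite{Hang-Wang2}. Nevertheless, Brendle, Marques, and Neves \cite{BMN} found counterexamples in every dimension $n \geq 3$. Every smaller spherical cap is locally rigid, as Gong and Wei \cite{Gong-Wei} recently showed.

The construction in \cite{BMN} has three stages. A second variation computation and a Dirichlet problem on $S_+^n$ produce a metric with $R > n(n-1)$ and mean convex boundary. A gluing theorem, proved with cut-offs on two different length scales, allows this metric to be modified near the boundary. A conformally deformed collar, matched by a M\"obius transformation, then makes it round near the equator. B\"ar and Hanke \cite{Baer-Hanke} have given another approach to the gluing stage. The later examples of Corvino, Eichmair, and Miao \cite{CEM}, Sweeney \cite{Sweeney}, and Mondal and Yau \cite{Mondal-Yau} take the metrics of \cite{BMN} as their input.

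In this paper we obtain the end result directly. Let $r$ denote the $\overline{g}$-distance from the equator.

\begin{theorem}
\label{main}
Let $n \geq 3$. For every sufficiently small $t>0$ there is a smooth metric $g$ on $S_+^n$ such that:
\begin{itemize}
\item $g = \overline{g}$ on $\{r \leq t\}$.
\item $R_g > n(n-1)$ on $\{t < r < 3t\}$.
\item $g$ has constant sectional curvature $1$ on $\{r \geq 3t\}$.
\end{itemize}
\end{theorem}

This disproves Min-Oo's Conjecture and contains Theorem 7 of \cite{BMN}. Identifying antipodal points of the equator gives the corresponding statement for $\mathbb{RP}^n$ (\cite{BMN}, Corollary 8). The other counterexamples in \cite{BMN}, namely Theorem 4 and Corollary 6, follow by a small conformal change:

\begin{corollary}
\label{strict}
Let $n \geq 3$. There is a smooth metric $\hat{g}$ on $S_+^n$ such that:
\begin{itemize}
\item $R_{\hat{g}} > n(n-1)$ everywhere.
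\item $\hat{g} = \overline{g}$ at every point of $\partial S_+^n$, and $\hat{g}$ is rotationally symmetric near $\partial S_+^n$.
\item $\partial S_+^n$ is totally geodesic for $\hat{g}$.
\end{itemize}
The same holds with ``strictly convex'' in place of ``totally geodesic''.
\end{corollary}

To prove Theorem \ref{main}, we interpolate between two round metrics: $\overline{g}$, and its pull-back under a diffeomorphism which moves the equator by an amount of order $t$. The point is to interpolate in a band whose width is also of order $t$. At this scale the scalar curvature is, to leading order, an affine function of the metric, and it depends on the metrics of the slices $\{r = \text{const}\}$ only through their area elements. One can therefore prescribe its leading term by hand. The error is small compared with the gain up to the very edges of the band, so neither of the two metrics needs any scalar curvature to spare.

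Several ideas come from earlier work. The geometric reason for the failure of the conjecture was discovered in \cite{BMN}, Proposition 10: the equator has mean convex perturbations of larger area. We give a different proof of this fact, using the familiar logarithmic test function in codimension two. Pull-backs of $\overline{g}$ also appear in \cite{BMN}, as a means of computing a second variation. The principle that a jump in mean curvature can be traded for scalar curvature is used in \cite{Gromov-Lawson}, \cite{Miao}, and \cite{BMN}. The function $v$ below implements a linearized form of Moser's method \cite{Moser} for matching area elements, which Mantoulidis and Schoen \cite{Mantoulidis-Schoen} applied to collars of positive scalar curvature. For the use of lapse and shift to prescribe scalar curvature, see Bartnik \cite{Bartnik}.

The general gluing theorem (\cite{BMN}, Theorem 5) is neither used nor reproved here. Also, in contrast to the metrics from the first stage of \cite{BMN}, ours do not converge to $\overline{g}$ in $C^2$ as $t \to 0$.

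\section{Proof of Theorem \ref{main}}

Put $m = n-1 \geq 2$. We identify the equator with the unit sphere $\Sigma \subset \mathbb{R}^n$ and write $\sigma$ for its metric, so that
\[\overline{g} = dr^2 + \cos^2 r \; \sigma, \qquad -\tfrac{\pi}{2} < r < \tfrac{\pi}{2},\]
on $S^n$ minus the poles. The symbols $\nabla$, $\Delta$, $\dv$, $\tr$ without subscript refer to $\sigma$, as do all integrals over $\Sigma$. Products of one-forms are symmetric products.

We begin by choosing two functions on the equator.

\begin{proposition}
\label{functions}
There are smooth functions $\eta$ and $v$ on $\Sigma$ such that
\[H := \Delta \eta + m\eta > 0 \qquad \text{and} \qquad 2 \, \Delta v = |\nabla \eta|^2 - m \, (\eta^2 + 4\eta).\]
\end{proposition}

\textbf{Proof.}
Let $y = x_1^2+x_2^2$, so that $\Delta y = 4-2ny$ and $|\nabla y|^2 = 4y(1-y)$. For $0 < \delta \leq 1$ we set
\[\rho = \sqrt{y+\delta}, \qquad u = \log \rho + m\rho + 3.\]
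Then $|\nabla \rho|^2 = y(1-y)/(y+\delta) \leq 1$, and $\rho \, \Delta \rho = 2 - ny - |\nabla \rho|^2 \geq 1 - n\rho^2$. Consequently,
\[\Delta \rho + m\rho \geq \rho^{-1} - \rho, \qquad \Delta \log \rho = \rho^{-2} \, (\rho \, \Delta \rho - |\nabla \rho|^2) \geq -n.\]
Since $\log \rho + \rho^{-1} \geq 1$ and $\rho \leq 2$, we get
\[\Delta u + mu \geq -n + m \, (\log \rho + \rho^{-1} - \rho + 3) \geq n-2 > 0.\]
Integrating this inequality shows that $\int_\Sigma u > 0$.

As $n \geq 3$, the set $\{y=0\}$ is a nonempty great sphere of codimension two in $\Sigma$, and $\sqrt{y}$ is the sine of the distance to it. Hence $(\log y)^2$ is integrable, while $1/y$ is not. Now let $\delta \to 0$. The integral $\int_\Sigma u^2$ stays bounded, because $|\log \rho| \leq |\log y| + 1$. By monotone convergence,
\[\int_\Sigma |\nabla u|^2 \geq \int_\Sigma \frac{|\nabla \rho|^2}{\rho^2} = \int_\Sigma \frac{y(1-y)}{(y+\delta)^2} \to \int_\Sigma \frac{1-y}{y} = \infty.\]
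We may thus fix $\delta$ so that $Q = \int_\Sigma (|\nabla u|^2 - mu^2)$ is positive. Let $\eta = cu$, where $c = 4m \, Q^{-1} \int_\Sigma u > 0$. Then $H>0$, and the smooth function $|\nabla \eta|^2 - m(\eta^2+4\eta)$ has integral zero. It is therefore of the form $2 \, \Delta v$ with $v$ smooth. \qed \\

Geometrically, the graph $\{r = t(2+\eta)\}$ and the sphere $\{r = 2t\}$ have the same area to second order in $t$, while the mean curvature of the graph is larger by about $tH$.

Next we study scalar curvature on a thin band. Let $B = [-1,1] \times \Sigma$, with coordinate $s$ on the first factor. We consider smooth tensors on $B$ of the form
\[K = 2 \, \beta \, ds + k,\]
where $\beta$ is a one-form and $k$ is a symmetric two-tensor on $\Sigma$, both depending on $s$. For such $K$ we define
\[G_t(K) = \sigma + t^2 \, (ds^2 + K), \qquad P(K) = 2 \, \partial_s \dv \beta - \partial_s^2 \tr k.\]
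We write $|K|_2 = |K| + |DK| + |D^2 K|$, using the norm and the connection of the fixed metric $ds^2+\sigma$. Note that $|K|_2$ is a function on $B$.

\begin{lemma}
\label{band}
Given $\Lambda>0$, there are constants $t_0, C > 0$ with the following property. If $|K|_2, |\tilde{K}|_2 \leq \Lambda$ on $B$ and $0 < t \leq t_0$, then $G_t(K)$ and $G_t(\tilde{K})$ are Riemannian metrics, and at every point of $B$
\[\big | R_{G_t(K)} - R_{G_t(\tilde{K})} - P(K - \tilde{K}) \big | \leq C \, t^2 \, |K - \tilde{K}|_2.\]
\end{lemma}

\textbf{Proof.}
Put $\tau = t^2$. For small $\tau$, the tensor $\gamma = \sigma + \tau k$ is a metric on each slice $\{s\} \times \Sigma$. Let $Y$ be the vector field which is $\gamma$-dual to $\beta$, and let $N = (1 - \tau \, |Y|_\gamma^2)^{1/2}$, which is positive for small $\tau$. Completing the square gives
\[G_t(K) = t^2 N^2 \, ds^2 + \gamma_{ij} \, (dx^i + \tau Y^i \, ds) \, (dx^j + \tau Y^j \, ds)\]
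in local coordinates on $\Sigma$. So $G_t(K)$ is a metric, with lapse $tN$ and shift $\tau Y$. The slices have unit normal $\nu = (tN)^{-1} (\partial_s - \tau Y)$ and second fundamental form
\[\frac{\partial_s \gamma - \tau \mathscr{L}_Y \gamma}{2tN} = tA, \qquad \text{where} \quad A = \frac{\partial_s k - \mathscr{L}_Y \gamma}{2N}.\]
Let $a = \tr_\gamma A$. The Gauss equation and the formula for the variation of mean curvature (\cite{Huisken-Polden}, Theorem 3.2) read
\begin{align*}
R_{G_t(K)} &= R_\gamma + 2 \Ric(\nu,\nu) + \tau \, (|A|_\gamma^2 - a^2), \\
\nu(ta) &= -N^{-1} \Delta_\gamma N - \Ric(\nu,\nu) - \tau \, |A|_\gamma^2.
\end{align*}
Eliminating $\Ric(\nu,\nu)$, we find
\[R_{G_t(K)} = R_\gamma - \frac{2}{N} \, \big ( \Delta_\gamma N + \partial_s a - \tau \, Y(a) \big ) - \tau \, (|A|_\gamma^2 + a^2).\]
No negative power of $t$ remains. The right hand side is thus a smooth function $F(\tau,p,J)$ of $\tau$, the point $p \in B$, and the value $J$ of $(K,DK,D^2K)$ at $p$. For $t_0$ small, it is smooth on the whole compact set given by $0 \leq \tau \leq t_0^2$ and $|K|_2(p) \leq \Lambda$. At $\tau = 0$ we have $\gamma = \sigma$, $N = 1$, and $2a = \partial_s \tr k - 2 \dv \beta$, whence
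\[F(0,p,J) = m(m-1) + P(K)(p).\]
By compactness, $\partial_\tau \partial_J F$ is bounded. Since $J$ ranges over a convex set, the function $J \mapsto F(\tau,p,J) - F(0,p,J)$ has Lipschitz constant at most $C\tau$. This is the required estimate. \qed \\

We now construct the metric. Fix a smooth function $\zeta$ with compact support in $(-\frac{\pi}{2},\frac{\pi}{2})$ which equals $1$ on $[-1,1]$. For small $t>0$, the map
\[\varphi(r,x) = (r + t \, \zeta(r) \, \eta(x), \, x)\]
extends to a diffeomorphism of $S^n$ which is the identity near the poles. Both $g_0 = \overline{g}$ and $g_1 = \varphi^* \overline{g}$ have constant curvature $1$. The substitution
\[r = t \, (s+2)\]
identifies the band $\{t \leq r \leq 3t\}$ with $B$.

We need two smooth functions of $s \in \mathbb{R}$. Let $\chi$ be a cut-off function with $\chi = 0$ for $s \leq -\frac{1}{2}$ and $\chi = 1$ for $s \geq \frac{1}{2}$. Let $\Phi$ be the standard mollification of $\max\{s,0\}$. That is, $\Phi = 0$ for $s \leq -1$, and $\Phi''$ is the function of integral $1$ which is proportional to $e^{-1/(1-s^2)}$ on $(-1,1)$ and vanishes elsewhere. Since $\Phi''$ is even, we have
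\begin{equation}
\label{symmetry}
\Phi(s) - s = \Phi(-s).
\end{equation}
Since $\Phi''$ and $\Phi'$ are increasing on $[-1,0]$, integration from $-1$ gives
\begin{equation}
\label{domination}
0 \leq \Phi \leq \Phi' \leq \Phi'' \qquad \text{on } [-1,0].
\end{equation}

With $\eta$, $v$, $H$ as in Proposition \ref{functions}, the counterexample is
\[g = (1-\chi(s)) \, g_0 + \chi(s) \, g_1 + t^2 \, T,\]
where
\[T = 2 \, \chi'(s) \, (dv + s \, d\eta) \, ds + \frac{2}{m} \, \big ( s \, \chi(s) - \Phi(s) \big ) \, H \, \sigma.\]
The tensor $T$ vanishes for $|s| \geq 1$. Hence $g$ is smooth on $S_+^n$, equals $g_0$ on $\{r \leq t\}$, and equals $g_1$ on $\{r \geq 3t\}$.

\begin{proposition}
\label{curvature}
For small $t>0$, the tensor $g$ is a Riemannian metric, and
\[\big | R_g - n(n-1) - 2H \, \Phi''(s) \big | \leq C \, t^2 \, \Phi''(s)\]
on $B$, with a constant $C$ independent of $t$.
\end{proposition}

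\textbf{Proof.}
On $B$ we have $g_1 = t^2 \, (ds + d\eta)^2 + \cos^2(t(s+2+\eta)) \, \sigma$, and $g_0$ is given by the same formula with $\eta$ replaced by $0$. So $g_i = G_t(K_i)$, where
\begin{align*}
K_0 &= -t^{-2} \sin^2(t(s+2)) \, \sigma, \\
K_1 &= 2 \, d\eta \, ds + (d\eta)^2 - t^{-2} \sin^2(t(s+2+\eta)) \, \sigma.
\end{align*}
Likewise $g = G_t(K)$ with $K = (1-\chi) K_0 + \chi K_1 + T$. These three tensors stay bounded in $C^2(B)$ as $t \to 0$. By Lemma \ref{band}, $g$ is a metric and
\begin{equation}
\label{comparison}
\big | R_g - n(n-1) - P(K-K_i) \big | \leq C \, t^2 \, |K-K_i|_2 \qquad (i=0,1).
\end{equation}

Suppose first that $|s| \leq \frac{1}{2}$. Expanding the sine, we obtain $K - K_0 = Z + O(t^2)$ in $C^2(B)$, where
\[Z = \chi \, \big ( 2 \, d\eta \, ds + (d\eta)^2 - (\eta^2 + 4\eta + 2s\eta) \, \sigma \big ) + T.\]
Write $Z = 2 \, \beta \, ds + k$. Then
\[\beta = \chi \, d\eta + \chi' \, (dv + s \, d\eta) = \partial_s \big ( \chi \, (dv + s \, d\eta) \big ).\]
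Taking the divergence, and using the equations for $v$ and $H$ to compute the trace, we get
\begin{align*}
2 \dv \beta &= \partial_s \big ( 2\chi \, (\Delta v + s \, \Delta \eta) \big ), \\
\tr k &= 2\chi \, (\Delta v - ms\eta) + 2 \, (s\chi - \Phi) \, H = 2\chi \, (\Delta v + s \, \Delta \eta) - 2H \, \Phi.
\end{align*}
All terms containing $\chi$ cancel in $P(Z)$, which leaves
\[P(Z) = 2H \, \Phi''.\]
Hence \eqref{comparison} with $i=0$ gives $R_g - n(n-1) = 2H \, \Phi'' + O(t^2)$. This proves the estimate for $|s| \leq \frac{1}{2}$, because $\Phi''$ has a positive lower bound there.

Suppose now that $\frac{1}{2} < |s| \leq 1$. Take $i=0$ if $s<0$, and $i=1$ if $s>0$. Then $\chi = i$ near $s$, and \eqref{symmetry} yields the exact identity
\[K - K_i = T = -\frac{2}{m} \, \Phi(-|s|) \, H \, \sigma.\]
Thus $P(K-K_i) = 2H \, \Phi''(s)$, and $|K-K_i|_2 \leq C \, \Phi''(s)$ by \eqref{domination}. The estimate again follows from \eqref{comparison}. \qed \\

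Once $t$ is so small that $C t^2 < 2 \min_\Sigma H$, Proposition \ref{curvature} gives $R_g > n(n-1)$ wherever $\Phi''(s) > 0$, that is, on $\{t < r < 3t\}$. Theorem \ref{main} is proved.

\section{Proof of Corollary \ref{strict}}

Take $g$ from Theorem \ref{main}, with $t$ so small that $(n+2) \sin^2 t < 2$. The height function $f = \sin r$ satisfies $\Delta_{\overline{g}} f = -nf$ and $|df|_{\overline{g}}^2 = 1-f^2$. Given $\kappa \in \{0,1\}$, choose a smooth function $w$ on $S_+^n$ with
\[w = f^2 + \kappa f \quad \text{on } \{r \leq t\}, \qquad w = 1 \quad \text{on } \{r \geq 3t\},\]
and set $\hat{g}_\varepsilon = (1 - \varepsilon w) \, g$. The conformal transformation law for scalar curvature gives
\[\frac{\partial}{\partial \varepsilon} R_{\hat{g}_\varepsilon} \Big |_{\varepsilon=0} = (n-1) \, \Delta_g w + R_g \, w.\]
The right hand side equals $(n-1)(2 - (n+2) f^2)$ on $\{r \leq t\}$ and $n(n-1)$ on $\{r \geq 3t\}$. Both expressions are positive. By compactness, these two sets have an open neighborhood $U$ on which $\frac{\partial}{\partial \varepsilon} R_{\hat{g}_\varepsilon} > 0$ for all $\varepsilon$ in some interval $[0,\varepsilon_0]$. So $R_{\hat{g}_\varepsilon} > R_g \geq n(n-1)$ on $U$ for $0 < \varepsilon \leq \varepsilon_0$. On the compact set $S_+^n \setminus U$ we already have $R_g > n(n-1)$, and this persists for small $\varepsilon$. Therefore $R_{\hat{g}_\varepsilon} > n(n-1)$ on all of $S_+^n$ when $\varepsilon > 0$ is small.

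Near the boundary,
\[\hat{g}_\varepsilon = (1 - \varepsilon \sin^2 r - \varepsilon \kappa \sin r) \, (dr^2 + \cos^2 r \; \sigma).\]
This metric is rotationally symmetric and equals $\overline{g}$ at $r=0$. The second fundamental form of the boundary with respect to the outward normal $-\partial_r$ is $\frac{1}{2} \varepsilon \kappa \, \sigma$. The boundary is thus totally geodesic for $\kappa = 0$ and strictly convex for $\kappa = 1$, which proves Corollary \ref{strict}.

\end{document}
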